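\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cD}{{\cal D}}
\newcommand{\Hyp}{{\rm H}^{3}}

\begin{document}

\begin{center}
{\huge Uniqueness of the Non-Abelian BPS Monopole in N=4 Gauged Supergravity\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}

\noindent
We consider static, purely magnetic, supersymmetric solutions of N=4
supergravity with a gauged SU(2), without imposing any spatial symmetry.
We prove that if space is complete and simply connected, and the ratio of
the Yang-Mills energy density to the dilaton potential tends to zero at
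infinity, then the solution is the Chamseddine-Volkov monopole. No rate of
decay, asymptotic metric or magnetic charge is prescribed. In particular,
this class contains neither multi-monopoles nor non-spherical deformations
of the monopole. None of the three global assumptions can be dropped.

\vspace{8mm}

\noindent
{\bf Introduction.--}
Chamseddine and Volkov \cite{CV,CV2} found all static, spherically
symmetric, purely magnetic BPS configurations of the Freedman-Schwarz model
\cite{FS} with one SU(2) gauged. Up to scale, exactly one of them is
globally regular. Its ten-dimensional lift was later interpreted by
Maldacena and N\'u\~nez as a background dual to a theory which flows to N=1
super-Yang-Mills \cite{MN}. Since its gauge field has the profile of the flat space
BPS monopole, one may ask whether it too belongs to a large family of
localized multi-monopole solutions.

Much has been learned since about related backgrounds. These include
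non-BPS excitations and black holes \cite{GTV}, solutions with other
homogeneous surfaces in place of the spheres \cite{Radu}, and a regular
Abelian soliton \cite{COO}. In ten dimensions there is a family of
deformations which leave the four-dimensional model \cite{Butti}. It has
recently been constructed rigorously, together with an essentially complete
analysis of the SU(2)$\times$SU(2)-invariant case \cite{PR,FG}. In all
these works a symmetry reduces the problem to ordinary differential
equations. We know of no uniqueness theorem for the monopole which does not
assume such a symmetry.

Here we prove that spherical symmetry follows from supersymmetry, global
regularity and the decay of the gauge field. We first show that the
supersymmetry conditions lead to the constant mean curvature equation for
one function $u$ on hyperbolic space $\Hyp$. The distant level surfaces of
$u$ obey a second order version of the two-dimensional Ricci flow, infinity
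playing the role of the remote past. The Ricci flow on the sphere has
non-round solutions with an infinite past \cite{DHS}, so roundness is not
automatic, and the main work is to show that the surfaces become round
exponentially fast. A Liouville argument then makes $u$ exactly radial.

Several of the ideas have a history. The use of spinor bilinears goes back
to Tod \cite{Tod}. The flat SL(2,C) connection found below is suggested by
the complex structure of the lifted monopole \cite{PT}. Second order flows
of surface metrics were derived for other wrapped branes in \cite{ABBR}.
The passage from approximate to exact rotational symmetry follows the
strategy used for steady solitons of geometric flows
\cite{Brendle,Has,Lai}, and our last step uses rotations in the same way as
\cite{Has}.

\vspace{3mm}
\noindent
{\bf The model.--}
We work with the truncation used in \cite{CV}, in which the second gauge
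field, its coupling constant and the axion vanish. The bosonic action is
\be
\int\Big(-\frac14R+\frac12\partial_\mu\phi\,\partial^\mu\phi
-\frac14e^{2\phi}F^a_{\mu\nu}F^{a\mu\nu}+\frac18e^{-2\phi}\Big)
\sqrt{-{\bf g}}\,d^4x,
\label{action}
\ee
with $F^a=dA^a+\frac12\varepsilon_{abc}A^b\wedge A^c$. In the conventions
of \cite{CV2}, a Killing spinor is a set $\epsilon$ of four Majorana spinors
such that
\begin{align}
&-\frac{i}{\sqrt2}\bar\epsilon\gamma^\mu\partial_\mu\phi
-\frac12e^{\phi}\bar\epsilon\,\alpha^aF^a_{\mu\nu}\sigma^{\mu\nu}
+\frac14e^{-\phi}\bar\epsilon=0,\nonumber\\
&\bar\epsilon\overleftarrow{D}_\rho
-\frac{i}{2\sqrt2}e^{\phi}\bar\epsilon\,\alpha^aF^a_{\mu\nu}
\gamma_\rho\sigma^{\mu\nu}
+\frac{i}{4\sqrt2}e^{-\phi}\bar\epsilon\gamma_\rho=0 .
\label{susy}
\end{align}
Here $\sigma^{\mu\nu}=\frac14[\gamma^\mu,\gamma^\nu]$, the real $4\times4$
matrices $\alpha^a$ satisfy
$\alpha^a\alpha^b=-\delta_{ab}-\varepsilon_{abc}\alpha^c$, and $D$ contains
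the spin connection and $\frac12\alpha^aA^a$.

A static, purely magnetic configuration on ${\mathbb R}\times M$, with $M$
a connected three-manifold without boundary, can be written as
\be
ds^2=2e^{2\phi}(N^2dt^2-g),\qquad A^a_t=0,\qquad
F^a_{jk}=-\varepsilon_{jkl}B^a_l ,
\label{static}
\ee
where all fields are smooth and independent of $t$, and $N>0$. Spatial
indices refer to an orthonormal frame of $g$. The invariant
$|B|^2=B^a_kB^a_k=2e^{4\phi}F^a_{\mu\nu}F^{a\mu\nu}$ is the ratio of the
magnitudes of the last two terms in (\ref{action}). The monopole of
\cite{CV} has $N=1$ and
\begin{gather}
g=d\rho^2+R^2(d\vartheta^2+\sin^2\vartheta\,d\varphi^2),\qquad
e^{2\phi}=a^2\,\frac{\sinh\rho}{2R},\nonumber\\
\alpha^aA^a=w(-\alpha^2d\vartheta+\alpha^1\sin\vartheta\,d\varphi)
+\alpha^3\cos\vartheta\,d\varphi,\label{CVsol}\\
R^2=2\rho\coth\rho-\frac{\rho^2}{\sinh^2\rho}-1,\qquad
w=\pm\frac{\rho}{\sinh\rho},\nonumber
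\end{gather}
with constant $a$. For it $|B|\sim1/(2\rho)$ at large $\rho$. Our result is
the following.

\vspace{2mm}
\noindent
{\bf Theorem.} {\sl Let (\ref{static}) be a solution of the field equations
with a non-zero time-independent Killing spinor. Suppose that

(i) $M$ is complete in the physical metric $2e^{2\phi}g$;

(ii) $M$ is simply connected;

(iii) $|B|\to0$ at infinity, that is, $\{|B|\geq\delta\}$ is compact for
every $\delta>0$.

\noindent
Then, up to coordinate and gauge transformations, the solution is
(\ref{CVsol}).}

\vspace{2mm}
\noindent
The slices $t={\rm const}$ are totally geodesic, so (i) holds whenever the
spacetime is geodesically complete. We assume (i)--(iii) from now on.

\vspace{3mm}
\noindent
{\bf The supersymmetry conditions.--}
Multiply the first equation in (\ref{susy}) by $i\gamma_\rho/\sqrt2$ from
the right, subtract it from the second, and put
$\bar\epsilon=e^{\phi/2}\eta$. With the gamma matrices and connection of
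$N^2dt^2-g$, the system becomes
\be
\eta\,(1-2i\gamma^\mu\partial_\mu\phi-\alpha^aF^a_{\mu\nu}\sigma^{\mu\nu})=0,
\qquad
\eta\overleftarrow{D}_\rho=\frac i2\,\eta\,\alpha^aF^a_{\rho\nu}\gamma^\nu .
\ee
The time component gives $dN=0$, and we set $N=1$. In a Majorana
representation the remaining equations are real. Right multiplications by
$i\gamma^1,i\gamma^2,i\gamma^3$ anticommute and square to one, and their
product is a complex structure on the 16 real components of $\eta$. With
respect to it they act as Pauli matrices $\sigma_k$, while right
multiplication by $\alpha^a$ acts as $-i\tau_a$, where $\tau_a$ is a second,
commuting set of Pauli matrices. We obtain two copies of the following
system for $\psi\in{\mathbb C}^2\otimes{\mathbb C}^2$:
\be
(1-\ell_k\sigma_k+B^a_k\sigma_k\tau_a)\psi=0,\qquad
D_j\psi=\frac i2\,\varepsilon_{jkl}B^a_l\sigma_k\tau_a\psi ,
\label{KS}
\ee
where $\ell=2\phi+{\rm const}$ and $\ell_k=\nabla_k\ell$.

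Choose a non-zero solution. Its norm is constant, and we take
$\psi^\dagger\psi=1$. Regarding $\psi$ also as a $2\times2$ matrix on which
$\sigma_k$ acts from the left, define
\be
v_k=\psi^\dagger\sigma_k\psi,\qquad
b_k=-B^a_k\,\psi^\dagger\tau_a\psi,\qquad \nu=2|\det\psi|,
\ee
so that $|v|^2+\nu^2=1$ and $|b|\leq|B|$. Contracting the first equation in
(\ref{KS}) with $\psi^\dagger\sigma_j$ and taking the real part gives
\be
\nabla\ell=v-b .
\label{dl}
\ee
Thus $|\nabla\ell|$ is bounded. A curve of finite $g$-length therefore has
finite physical length, and (i) implies that $g$ is complete.

Where $\nu\neq0$ the matrix $\psi$ is invertible, and we can define a
complex triad $E$ and a tensor $G$ by
\be
\tau_a\psi=-E^a_k\sigma_k\psi,\qquad G_{km}=B^a_kE^a_m .
\label{E}
\ee
The Pauli algebra implies $E\in{\rm SO}(3,{\mathbb C})$. A combination of
$1$ and $\sigma_k$ which annihilates an invertible $\psi$ must vanish, so
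Eqs.~(\ref{KS}) become
\begin{gather}
\tr G=1,\qquad \ell_n=-i\varepsilon_{nkm}G_{km},\label{alg}\\
D_j\psi=\tfrac12(-\ell_j+Y_{jn}\sigma_n)\psi,\qquad
Y_{jn}=\delta_{jn}-G_{nj}.\label{Dpsi}
\end{gather}
By (\ref{Dpsi}), $e^{\ell}\det\psi$ is locally constant on the set
$\nu\neq0$. This set is therefore closed as well as open, and $\nu$ vanishes
either everywhere or nowhere.

Suppose that $\nu\equiv0$. Then $|v|=1$ and $\psi$ is the product of a
spinor and an isospinor, so that
$\psi^\dagger\sigma_k\tau_a\psi=v_k\,\psi^\dagger\tau_a\psi$. Eqs.~(\ref{KS})
give $\nabla_jv_m=(b\cdot v)\delta_{jm}-v_jb_m$. Together with (\ref{dl})
this shows that $e^\ell v$ is closed, and by (ii) it equals $du$ for some
function $u$. An integral curve of $-v$ exists for all values of its
$g$-length, and $u$ decreases along it at the rate $e^\ell$. The curve
cannot keep returning to a compact set, since $u$ is bounded on that set and
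drops by a fixed amount within unit length after each visit. Hence $b\to0$
along the curve, and by (\ref{dl}) the derivative of $\ell$ tends to $-1$.
The curve thus reaches infinity with finite physical length, contrary to
(i).

Consequently $\nu>0$ everywhere. We fix the constant in $\ell$ by
$W\equiv e^\ell=1/\nu$, and put $\theta^a=\re E^a$ and $P=\re G$.
Contracting (\ref{E}) with $\psi^\dagger\sigma_j$ and taking the imaginary
part gives $\im E^a=v\times\theta^a$. The orthogonality of $E$ then
determines the metric $h=\theta^a\theta^a$:
\be
h_{jk}=W^2(\delta_{jk}-v_jv_k),\qquad
(h^{-1})_{jk}=\nu^2\delta_{jk}+v_jv_k .
\label{h}
\ee
From (\ref{alg}), (\ref{dl}) and $P_{km}=B^a_k\theta^a_m$ we find
\be
P_{jk}=P_{kj},\quad \tr P=1,\quad b=Pv,\quad
|B|^2=\nu^2|P|^2+|b|^2\geq\nu^2/3 .
\label{P}
\ee

Differentiating (\ref{E}) with the help of (\ref{Dpsi}) gives
$D_jE^a_k=i\varepsilon_{kmn}Y_{jm}E^a_n$, whence
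$\varepsilon_{ljk}D_jE^a_k=-i(B^a_l+E^a_l)$. The dual of the curvature of
the complex connection $A+iE$ is therefore
\[
-B^a_l+i\varepsilon_{ljk}D_jE^a_k-E^a_l=0 .
\]
Writing $A+iE=\omega+i\theta$, we obtain
\be
d\theta^a+\varepsilon_{abc}\,\omega^b\wedge\theta^c=0,\quad
F^a(\omega)=\tfrac12\varepsilon_{abc}\,\theta^b\wedge\theta^c,\quad
A^a=\omega^a+v\times\theta^a .
\label{cartan}
\ee
The first two relations are the structure equations of a metric of constant
curvature $-1$. Since $h\geq g$ by (\ref{h}), $h$ is complete, and by (ii)
the space $(M,h)$ is $\Hyp$.

Next, Eq.~(\ref{Dpsi}) and $\im G_{nj}=\varepsilon_{jpr}v_pP_{nr}$ yield
\begin{align}
\nabla_jv_m+\ell_jv_m
&=\delta_{jm}-P_{jm}-\varepsilon_{jpr}\varepsilon_{mqn}v_pv_qP_{rn}
\nonumber\\
&=\nu^2(\delta_{jm}-P_{jm})+(b\cdot v)\delta_{jm}+v_jv_m-v_jb_m-b_jv_m .
\label{dv}
\end{align}
This is symmetric, so $Wv=du$ for a function $u$ on $\Hyp$. By (\ref{h}),
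\be
W^2=1+|du|_h^2,\qquad \hat g\equiv W^2g=h+du^2 .
\label{graph}
\ee
Transforming (\ref{dv}) to the conformal metric $\hat g$ gives
$\Hess_{\hat g}u=\nu(h-P)$, while the second relation in (\ref{graph})
implies $\Hess_hu=W^2\Hess_{\hat g}u$. Taking also the $\hat g$-trace, we
arrive at
\be
\Hess_hu=W(h-P),\qquad
\dv_h\frac{du}{\sqrt{1+|du|_h^2}}=2 .
\label{CMC}
\ee
The second equation says that the graph of $u$ in $\Hyp\times{\mathbb R}$
has constant mean curvature $2/3$. It replaces the radial Bogomolny
equations of \cite{CV}. All fields are recovered from $u$ by (\ref{cartan})
and (\ref{graph}).

\vspace{3mm}
\noindent
{\bf The asymptotic region.--}
Let us call a tensor {\sl tame} if it and each of its covariant derivatives
are bounded. The field equations following from (\ref{action}) are
\be
{\rm Ric}(\hat g)=d\ell\,d\ell-B^aB^a-g,\quad
\Delta_gW=(1+|B|^2)W,\quad D_j(WF^a_{jk})=0 .
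\label{eom}
\ee
On the unit ball about any point $x$, the metric $\hat g/W^2(x)$ is
uniformly equivalent to $g$. Its Ricci tensor is bounded, and in three
dimensions so is its full curvature. After pulling back by the exponential
map, a ball of fixed radius thus carries harmonic coordinates with uniform
$C^{1,\alpha}$ bounds on the metric \cite{JK}. Since $F$ is bounded, a
smaller ball carries a Coulomb gauge with uniform $L^p$ bounds on $A$ and
$\partial A$, for any given finite $p$ \cite{Uhl}. In these gauges
(\ref{eom}) is an elliptic system, and interior estimates bound all
derivatives uniformly in $x$. Hence $B$ and $\nabla\ell$ are tame, and by
(\ref{KS}) so are $\psi$, $v$ and $\nu$. As $\det\psi$ has constant phase,
$\nu E$ is a quadratic polynomial in $\psi$, so $\nu P$ is tame too. We have
as yet no bound on $P$ itself.

By (iii) and (\ref{P}), $W\to\infty$ and $|v|\to1$ at infinity. Along the
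integral curves of $v$ one has $du/dW=|v|^2/(|v|^2-b\cdot v)\to1$.
Integrating from a large level set of $W$, we find $u/W\to1$. For large $s$
the surfaces $\Sigma_s=\{u=e^s\}$ are therefore compact, and they foliate
the complement of a compact set. They are connected, because $\Hyp$ has one
end. We identify them along the curves of $v$. In $\Hyp$ they move outwards
with normal speed
\[
\mu\equiv1+y=u\nu/|v|\to1 .
\]
Let $\kappa$ be their shape operator in $\Hyp$, and define $q$ and $S$ by
\be
h|_{\Sigma_s}=e^{2s}q,\qquad \kappa=1+e^{-2s}S .
\ee
Eq.~(\ref{CMC}) gives $\kappa=(1-\nu^2P_\perp)/|v|$, where $P_\perp$ is the
tangential part of $P$. Therefore
\be
g=\mu^2(ds^2+|v|^2q),\qquad
e^{-s}S=\mu\nu\,[(1+|v|)^{-1}-P_\perp].
\label{gq}
\ee
Since $\nabla(u\nu)=v-u\nu\nabla\ell$, both $y$ and $e^{-s}S$ are tame for
large $s$. By (\ref{gq}) they are also tame in terms of $\partial_s$ and the
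connection of $q$. In particular $\kappa\to1$, so $\Sigma_s$ is a sphere
bounding a convex body.

From here on $\nabla$, $\Delta$, norms and the Gauss curvature $K$ refer to
$q$ unless marked otherwise, and a subscript $s$ on a field denotes
$\partial_s$. All estimates are uniform on $\Sigma_s$ as $s\to\infty$, and
$\varepsilon>0$ is arbitrarily small. We shall repeatedly use the
interpolation inequalities in the following form. If a tame tensor tends to
zero, so do its derivatives. If it is $O(e^{-cs})$, its derivatives are
$O(e^{-(c-\varepsilon)s})$. For example, all derivatives of $y$ tend to
zero.

The variation formulas for a surface in $\Hyp$ read
$\partial_sh=2\mu\,h\kappa$ and
$\kappa_s=-e^{-2s}\nabla^2\mu-\mu(\kappa^2-1)$. With the Gauss and Codazzi
equations they give
\begin{gather}
q_s=2q\,(y+\mu e^{-2s}S),\qquad
S_s=-\nabla^2y-(2y+\mu e^{-2s}S)S,\label{evol}\\
K=\tr S+e^{-2s}\det S,\qquad 2\dv T=d\tr S,\label{GC}
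\end{gather}
where $T$ is the traceless part of $S$. Eq.~(\ref{CMC}) takes the form
$|v|\tr\kappa+\mu^{-1}\partial_s|v|=2$, with $|v|^{-2}=1+e^{-2s}\mu^2$, or
\be
\tr S=2e^{2s}\Big(\sqrt{1+e^{-2s}\mu^2}-1\Big)
+\frac{\mu_s-\mu}{1+e^{-2s}\mu^2}.
\label{trS}
\ee
By (\ref{evol}), $q_s=o(1)q$ and $\partial_s|S|\leq O(1)+o(1)|S|$. The area
and diameter of $q$ are thus $O(e^{\varepsilon s})$, and so is $S$.
Interpolation applied to $e^{-s}S$ gives the same bound for the derivatives
of $S$.

We write $\simeq$ for equality up to terms which, with all their
derivatives, are $O(e^{-cs})$ for every $c<2$.
Eqs.~(\ref{evol})--(\ref{trS}) then reduce to
\be
q_s\simeq2yq,\qquad S_s\simeq-\nabla^2y-2yS,\qquad
K\simeq\tr S\simeq y+y^2+y_s .
\label{flow}
\ee
In particular $K\to0$. Without the terms $y^2+y_s$ this would be the Ricci
flow with time $-s$.

\vspace{3mm}
\noindent
{\bf Roundness at infinity.--}
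We now prove, in four steps, that $T$ and $dy$ decay exponentially.
Introduce the operator
\[
\cL=\Delta+D_s^2+(1+6y)D_s ,
\]
where $D_s=\partial_s$ on scalars and endomorphisms, and $D_s=\partial_s-y$
on one-forms. This derivative is compatible with $q$ in the sense of
$\simeq$. For large $s$ one has $\cL e^{-s/2}\leq-\frac18e^{-s/2}$. The
maximum principle, applied to $f-C'e^{-s/2}$ with large $C'$, therefore
shows that for any function $f$
\be
f\to0,\quad \cL f\geq-Ce^{-s}\qquad\Longrightarrow\qquad
f\leq C'e^{-s/2}.
\label{MP}
\ee

{\sl First, the curvature is almost non-negative.} Put $J=y+y_s$. The trace
of the second equation in (\ref{flow}) gives
\be
\Delta y+J_s\simeq-2y\,(y+y^2+2y_s).
\label{Js}
\ee
Add to this its $s$-derivative, use
$\partial_s\Delta y\simeq\Delta y_s-2y\Delta y$, and eliminate $y\Delta y$
by (\ref{Js}). The result is
\be
\cL J\simeq-(y+2y_s)^2-y^2(1+6y+14y_s+4y^2)\leq-\tfrac12y^2 .
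\label{LJ}
\ee
Applying (\ref{MP}) to $-J$ and using $K\simeq J+y^2$, we get
$K\geq-\delta$ with $\delta=Ce^{-s/2}$.

{\sl Second, the injectivity radius of $q$ tends to infinity.} Let
$K_+=\max_{\Sigma_s}K$, which is positive and tends to zero. By
Klingenberg's lemma \cite{Kl}, the injectivity radius is either at least
$\pi/\sqrt{K_+}$ or half the length $L$ of a simple closed geodesic. In the
latter case the geodesic bounds a disc $\Omega$, whose area is at least
$2\pi/K_+$ by the Gauss-Bonnet theorem. Let $\Omega_z$ be the set of points
of $\Omega$ at distance greater than $z$ from the geodesic. For almost all
$z$ its boundary consists of finitely many piecewise smooth simple closed
curves \cite{Hart}. We choose such a $z$ for which the area of $\Omega_z$
lies between $\pi/K_+$ and $2\pi/K_+$.

The complement of $\Omega_z$ is connected, so its components are discs.
Bol's inequality \cite{Oss} states that a disc with $K\leq K_+$, area
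${\cal A}_i$ and perimeter $L_i$ obeys
$L_i^2\geq{\cal A}_i(4\pi-K_+{\cal A}_i)$. Here this gives
$L_i^2\geq2\pi{\cal A}_i$. On the other hand, $K\geq-\delta$ bounds the
Jacobian of the normal exponential map of the geodesic by
$\cosh(\sqrt\delta\,z)$. Hence
\[
L\cosh(\sqrt\delta\,z)\geq\sum_iL_i\geq\pi\sqrt{2/K_+}\,.
\]
Since $z=O(e^{\varepsilon s})$, we have $\sqrt\delta\,z\to0$, and therefore
$L\to\infty$.

{\sl Third, $S\to0$.} This is a version of the Kraus-Nehari bound on the
Schwarzian derivative of a univalent map \cite{Neh}, whose relation to
surfaces in $\Hyp$ is due to Epstein \cite{Ep}. We give a direct argument.
Suppose that $\lambda^2=\max_{\Sigma_s}|S|$ stays away from zero along a
sequence $s\to\infty$. Put $\tilde q=\lambda^2q$ and
$\tilde S=S/\lambda^2$, and use normal coordinates at a point where the
maximum is attained. By the second step these coordinates cover embedded
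discs of diverging radius, and $\tilde q$ converges smoothly to the flat
metric on ${\mathbb R}^2$. We have $|\tilde S|\leq1$, and $\tr\tilde S\to0$
with all derivatives. The Codazzi equation (\ref{GC}) is elliptic for $T$,
so a subsequence of $\tilde S$ converges smoothly on compact sets. The limit
is traceless and divergence-free, so its components are bounded harmonic
functions. It is thus a constant tensor $S_\infty={\rm diag}(k,-k)$ of norm
one, and we may take $k>0$.

Realize $\Hyp$ as the hyperboloid in Minkowski space. Let $X$ be the
position vector of $\Sigma_s$, $n$ its outward unit normal, and $e_1,e_2$ an
$h$-orthonormal tangent frame, parallel along the radii of our coordinates.
With $\zeta=\lambda e^{-s}\to0$, define the null vectors $U=\zeta(X+n)/2$
and $V=(X-n)/\zeta$. Their derivatives along the $\tilde q$-unit vectors
$e_i/\zeta$ follow from the Gauss-Weingarten formulas:
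\begin{gather*}
\tilde\nabla_iU=e_i+\tfrac12\zeta^2\tilde S_{ij}e_j,\qquad
\tilde\nabla_iV=-\tilde S_{ij}e_j,\\
\tilde\nabla_ie_j=\delta_{ij}V-\tilde S_{ij}\,(U-\tfrac12\zeta^2V).
\end{gather*}
The scalar products of $U,V,e_1,e_2$ do not depend on $s$, so we can fix
this frame at the origin by a Lorentz transformation. It then converges to
a solution on ${\mathbb R}^2$ of the same system with $\zeta=0$ and
$\tilde S=S_\infty$. For this solution $\partial_1U=e_1$ and
$\partial_1^2e_1=-2ke_1$, so $U$ is periodic in $x^1$. The map sending a
point to the null ray of $U$ is thus a local diffeomorphism to $S^2$ which
is not injective. Maps that are $C^1$-close to it on a large disc are not
injective either. But the ray of $U$ is the endpoint of the outward normal
geodesic, and for a convex body in $\Hyp$ these endpoints are all distinct.
This contradiction proves that $S\to0$.

{\sl Fourth, the decay is exponential.} Put $p=dy$ and
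$H=(\nabla^2y)^\circ$, where the circle denotes the traceless part. The
Codazzi equation implies the identity
$\Delta T=(\nabla^2\tr S)^\circ+2KT$. From (\ref{flow}), including the
variation of the connection of $q$, we have
\begin{gather*}
H\simeq-T_s-2yT,\qquad
H_s\simeq(\nabla^2y_s)^\circ-2yH-2(p\otimes p)^\circ,\\
(\nabla^2K)^\circ\simeq H_s+(1+4y)H+4(p\otimes p)^\circ .
\end{gather*}
Combining these relations, and separately taking the gradient of
(\ref{Js}), we obtain
\be
\cL T\simeq-6y^2T+4(p\otimes p)^\circ,\qquad
\cL p\simeq-(4J+10y^2)\,p .
\label{LT}
\ee
The terms $yT$ and $y_sT$ have cancelled in the first equation. This is why
no rate of decay is needed in (iii).

Let
\[
Q=|T|^2+|p|^2,\qquad
\cD=|\nabla T|^2+|D_sT|^2+|\nabla p|^2+|D_sp|^2 .
\]
We know that $Q\to0$. The Codazzi equation reads
$2\dv T\simeq(1+3y)p+D_sp$, so that $|p|\leq C\sqrt\cD+O(e^{-s})$. The terms
of the form $o(1)|p|^2$ produced by (\ref{LT}) can therefore be absorbed
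into $\cD$:
\begin{align}
\cL Q&\simeq2\cD-12y^2|T|^2+8T(p,p)-(8J+20y^2)|p|^2\nonumber\\
&\geq\cD-12y^2Q-Ce^{-s}.
\label{LQ}
\end{align}
To remove the negative term $-12y^2Q$ we use (\ref{LJ}). Write
$\partial=(\nabla,\partial_s)$. From $\nabla J=(1+y)p+D_sp$ and (\ref{Js}),
\[
|\partial J|\leq C\sqrt\cD+o(1)|y|+O(e^{-s}),\qquad
|\partial Q|\leq2\sqrt{Q\cD}+O(e^{-s}).
\]
Hence $|\partial J||\partial Q|\leq o(1)(\cD+y^2Q)+O(e^{-s})$. For
$Z=(1-30J)Q$ and large $s$ it follows that
\begin{align*}
\cL Z&=(1-30J)\,\cL Q-30\,Q\,\cL J-60\,\partial J\cdot\partial Q\\
&\geq(1-o(1))\,\cD+(15-12-o(1))\,y^2Q-Ce^{-s}\geq-Ce^{-s}.
\end{align*}
Now (\ref{MP}) gives $Q=O(e^{-s/2})$. Interpolation for the tame tensor $p$
and Eq.~(\ref{flow}) finally yield
\be
|T|+|p|+|\Delta y|+|d\tr S|=O(e^{-s/5}).
\label{decay}
\ee

\vspace{3mm}
\noindent
{\bf The solution.--}
We first locate the center of the configuration. The average of $K$ over
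$\Sigma_s$ is $4\pi$ divided by the area, and by (\ref{decay}) the
oscillation of $\tr S$ is exponentially small. Hence
$\tr S\geq e^{-\varepsilon s}$ for large $s$. We can thus assign to each
point of $\Sigma_s$ a radius $r$ and a center $X_0\in\Hyp$ by
\be
\coth r=\tfrac12\tr\kappa,\qquad X_0=X\cosh r-n\sinh r .
\ee
The quantity $\beta=e^{-s}\sinh r$ satisfies
$\beta\leq(\tr S)^{-1/2}=O(e^{\varepsilon s})$. Using $dn=\kappa\,dX$,
$X_s=\mu n$, $n_s=\mu X-e^{-2s}\nabla\mu$ and the trace of the formula for
$\kappa_s$, we find
\begin{align*}
|\nabla X_0|&\leq\beta|T|+|\nabla r|,&
\nabla r&=-\tfrac12\beta^2\,\nabla\tr S,\\
|\partial_sX_0|&\leq\beta|p|+|r_s-\mu|,&
r_s-\mu&=\tfrac12\beta^2\,(\Delta y+\mu e^{-2s}|T|^2),
\end{align*}
where displacements of $X_0$ are measured with $h$. By (\ref{decay}) all
these quantities are $O(e^{-s/6})$. Since the diameter of $q$ is
$O(e^{\varepsilon s})$, the centers converge to a single point $o\in\Hyp$,
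and their distance from $o$ is $O(e^{-s/7})$.

Let $\xi$ be a Killing field of $h$ generating a rotation about $o$, and put
$f=\xi(u)$. The scalar product of $\xi$ with the unit tangent of a geodesic
is constant, and the normal geodesic through $X$ passes through $X_0$.
Therefore $|h(\xi,n)|\leq|\xi(X_0)|_h=O(e^{-s/7})$, which means that
$f=O(W^{6/7})$.

Since $\xi$ is a symmetry of the mean curvature equation (\ref{CMC}), $f$
solves its linearization on all of $M$. The volume form of $h$ is $W^2$
times that of $g$, so the linearization can be written as
\be
{\cal M}f\equiv\Delta_gf-g(d\ell,df)=0 .
\ee
By (\ref{dl}) and (\ref{eom}), $|d\ell|_g\to1$ and
$\Delta_g\ell=1+|B|^2-|d\ell|_g^2\to0$. Outside some compact set we thus
have
\[
{\cal M}W^{9/10}=\tfrac9{10}W^{9/10}
\big(\Delta_g\ell-\tfrac1{10}|d\ell|_g^2\big)<0 .
\]
The function $f-\varepsilon W^{9/10}$ tends to $-\infty$ and has no maximum
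outside this set. Letting $\varepsilon\to0$, we see that $f$ attains its
supremum. By the strong maximum principle $f$ is constant, and it vanishes
because $\xi(o)=0$. Hence $u$ depends only on the hyperbolic distance $\rho$
from $o$.

Eq.~(\ref{CMC}) now reads $(\sinh^2\!\rho\;u'/W)'=2\sinh^2\rho$, which
describes one of the rotational hypersurfaces studied in \cite{BS}.
Regularity at $o$ fixes the integration constant:
\be
|v|=\frac{u'}{W}=\coth\rho-\frac{\rho}{\sinh^2\rho},\qquad
\nu^2=1-|v|^2=\frac{R^2}{\sinh^2\rho}.
\ee
Eq.~(\ref{graph}) and $e^{2\phi}\propto W$ then give the metric and dilaton
of (\ref{CVsol}). For the gauge field, choose the gauge in which
$\theta^a=(\sinh\rho\,d\vartheta,\ \sinh\rho\sin\vartheta\,d\varphi,\ d\rho)$.
Then
\[
\omega^a=(-\cosh\rho\sin\vartheta\,d\varphi,\ \cosh\rho\,d\vartheta,\
\cos\vartheta\,d\varphi),\qquad
v\times\theta^a=|v|\,(\theta^2,-\theta^1,0).
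\]
By (\ref{cartan}), $A$ has the form (\ref{CVsol}) with
\be
-w=\cosh\rho-|v|\sinh\rho=\frac{\rho}{\sinh\rho}.
\ee
The sign of $w$ is changed by a constant gauge rotation. This completes the
proof of the theorem.

Each of the three assumptions is needed. The linear dilaton background, with
flat $g$, $B=0$ and $\ell$ equal to a Cartesian coordinate, is
supersymmetric and violates only (i). The BPS soliton of \cite{COO},
specialized to one gauge field, is
\[
g=d\rho^2+\tanh^2\!\rho\,d\varphi^2+dz^2,\quad
e^{2\phi}\propto\cosh\rho,\quad
A^3=\Big(\frac1{\cosh\rho}-1\Big)d\varphi ,
\]
and has $|B|=1/\cosh\rho$. With periodic $z$ it violates only (ii). With
$z\in{\mathbb R}$ it violates only (iii), which shows that decay of $|B|$
cannot be weakened to boundedness.

In conclusion, the Chamseddine-Volkov monopole is the only complete, simply
connected, static magnetic BPS state of the model whose gauge field is
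localized in the sense of (iii). Its spherical symmetry, its topology, its
unit magnetic charge and its asymptotic geometry all follow from these
conditions. The theorem does not cover configurations with electric fields,
with the second gauge field excited, or with a magnetic field that persists
at infinity, and it makes no claim about dynamical stability.

\begin{thebibliography}{99}
\bibitem{CV} A.H. Chamseddine and M.S. Volkov, Phys. Rev. Lett. {\bf 79}
(1997) 3343, hep-th/9707176.
\bibitem{CV2} A.H. Chamseddine and M.S. Volkov, Phys. Rev. D {\bf 57} (1998)
6242, hep-th/9711181.
\bibitem{FS} D.Z. Freedman and J.H. Schwarz, Nucl. Phys. B {\bf 137} (1978)
333.
\bibitem{MN} J. Maldacena and C. N\'u\~nez, Phys. Rev. Lett. {\bf 86} (2001)
588.
\bibitem{GTV} S.S. Gubser, A.A. Tseytlin and M.S. Volkov, JHEP {\bf 09}
(2001) 017.
\bibitem{Radu} E. Radu, gr-qc/0202103.
\bibitem{COO} F. Canfora, J. Oliva and M. Oyarzo, arXiv:2111.11915.
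\bibitem{Butti} A. Butti, M. Gra\~na, R. Minasian, M. Petrini and
A. Zaffaroni, JHEP {\bf 03} (2005) 069.
\bibitem{PR} F. Podest\`a and A. Raffero, arXiv:2609.27979.
\bibitem{FG} L. Foscolo and M. Garcia-Fernandez, arXiv:2609.28280.
\bibitem{DHS} P. Daskalopoulos, R. Hamilton and N. \v Se\v sum,
arXiv:0902.1158.
\bibitem{Tod} K.P. Tod, Phys. Lett. B {\bf 121} (1983) 241.
\bibitem{PT} G. Papadopoulos and A.A. Tseytlin, Class. Quant. Grav. {\bf 18}
(2001) 1333.
\bibitem{ABBR} M.T. Anderson, C. Beem, N. Bobev and L. Rastelli,
arXiv:1109.3724.
\bibitem{Brendle} S. Brendle, arXiv:1202.1264.
\bibitem{Has} R. Haslhofer, arXiv:1408.3145.
\bibitem{Lai} Y. Lai, {\sl O(2)-symmetry of 3D steady gradient Ricci
solitons}, arXiv:2205.01146.
\bibitem{JK} J. Jost and H. Karcher, Manuscripta Math. {\bf 40} (1982) 27.
\bibitem{Uhl} K. Uhlenbeck, Commun. Math. Phys. {\bf 83} (1982) 31.
\bibitem{Kl} W. Klingenberg, Ann. Math. {\bf 69} (1959) 654.
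\bibitem{Hart} P. Hartman, Amer. J. Math. {\bf 86} (1964) 705.
\bibitem{Oss} R. Osserman, Bull. Amer. Math. Soc. {\bf 84} (1978) 1182.
\bibitem{Neh} Z. Nehari, Bull. Amer. Math. Soc. {\bf 55} (1949) 545.
\bibitem{Ep} C.L. Epstein, J. Reine Angew. Math. {\bf 372} (1986) 96.
\bibitem{BS} P. B\'erard and R. Sa Earp, arXiv:0902.1623.
\end{thebibliography}

\end{document}
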